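# Canonical Magnetic Response of Disordered Ballistic Quantum Dots at Temperatures Below and Above the Level Spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero field susceptibility contributed by long trajectories in isolated, weakly disordered squares is obtained with no level broadening cutoff and no expansion in $\Delta/T$, the ratio of level spacing to temperature. Within the random matrix description of the levels it obeys an exact sum rule, which relates it to the thermal fluctuations of the canonical occupation numbers. We prove that it is paramagnetic at every temperature. In the ballistic limit it equals $0.368\,k_FL$ times the magnitude of the Landau susceptibility at $T=0$, and initially decreases by the fraction $(\pi^2/3)\ln 2\;T/\Delta$. The usual number variance formula gives the wrong slope, even when exact level correlations are inserted in it.

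---

An isolated conductor keeps its electron number when a magnetic field $H$ is applied, and this constraint alone produces an average orbital response. It is usually computed from [1]

$$
\langle\chi\rangle\simeq-\frac{\Delta}{2}\,\frac{\partial^2}{\partial H^2}\langle\delta N^2\rangle , \tag{1}
$$

where $\delta N$ is the sample to sample fluctuation of the particle number at fixed chemical potential. Gefen, Braun and Montambaux (GBM) [2] applied Eq. (1) to a square of side $L$ whose elastic mean free path $l_{el}=v_F\tau_{el}$ satisfies $l_{el}>L$ and $\hbar/\tau_{el}>\Delta$. For the contribution of trajectories longer than $l_{el}$ they found

$$
\langle\chi\rangle\simeq0.23\,\frac{\Delta}{\gamma}\,k_FL\,|\chi_L| , \tag{2}
$$

with $\chi_L=-e^2L^2/24\pi mc^2$ for spinless electrons. The cutoff $\gamma$ must be set by hand to a value of order $\Delta$ when inelastic scattering is weak. McCann and Richter [3] extended the calculation numerically to trajectories of all lengths, for $\gamma\gtrsim\Delta$. The periodic orbits of the clean square give a separate contribution [4].

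The long trajectory term is of order $k_FL|\chi_L|$ only when $T$ and $\gamma$ do not exceed $\Delta$. There the semiclassical sum is uncontrolled, and so is Eq. (1), which is the first term of an expansion in $\Delta/T$ [5]. Altland *et al.* solved the nonperturbative problem for rings at $T=0$ [6]. At $0<T\lesssim\Delta$, the available treatments insert exact level correlations into Eq. (1) [7], or use two-level models and numerical diagonalization [8,9]. To our knowledge there has been no exact canonical result in this range, not even for the sign.

Here we treat the canonical constraint exactly at all $\theta=T/\Delta$. By $\langle\chi\rangle$ we mean the difference between the canonical and grand canonical zero field averages, which is the quantity that Eq. (1) approximates. We find

$$
\langle\chi\rangle=\alpha\,k_FL\,|\chi_L|\,f(\theta),\qquad 
f(\theta)=1-\frac1\theta\Big\langle\sum_i n_i(1-n_i)\Big\rangle . \tag{3}
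$$

The $n_i$ are the canonical occupation numbers at $H=0$, and the average is over disorder and particle number. The coefficient $\alpha$ is given by Eq. (11) for any $l_{el}/L$, and tends to $0.368$ for $l_{el}\gg L$. The function $f$ is universal, and we show that

$$
0<f(\theta)<1\quad\text{for all }\theta>0, \tag{4}
$$

$$
f(\theta)=1-\frac{\pi^2\ln2}{3}\,\theta+\frac{3\pi^4\zeta(3)}{20}\,\theta^3+O(\theta^4)\quad(\theta\to0), \tag{5}
$$

and that $f\sim1/6\theta$ for $\theta\to\infty$. The values at the two ends agree with what is known from Refs. [1,6]. The sum rule (3), the inequality (4) and the temperature dependent terms of Eq. (5) are the new results.

We use the standard description of the regime $\Delta,T\ll\min(\hbar/\tau_{el},\hbar v_Fl_{el}/L^2)$, in which the ergodic mode represents the long trajectories and the dot is equivalent to a random matrix [10]. This is our physical input, and we do not rederive it. The Hamiltonian is

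$$
\mathcal H=\Big(1-\frac{H^2\,\overline{M^2}}{2\sigma^2}\Big)\mathcal H_0+HM . \tag{6}
$$

Here $\mathcal H_0$ is an $n\times n$ matrix from the Gaussian orthogonal ensemble (GOE), with off-diagonal variance $\sigma^2$. Its levels have the joint density

$$P\propto\prod_{i<j}|\epsilon_i-\epsilon_j|\,e^{-\sum_i\epsilon_i^2/4\sigma^2}.$$

The matrix $M$ is imaginary, antisymmetric and independent of $\mathcal H_0$, and $\overline{M^2}$ is its mean square off-diagonal element. The prefactor of $\mathcal H_0$ is the usual rescaling that keeps the band width fixed [11].

The eigenvectors of $\mathcal H_0$ are real, so there is no first order level shift. They are also isotropically distributed and independent of the levels, so averaging over them replaces $|M_{ij}|^2$ by $\overline{M^2}$. The mean second order shift is therefore

$$
H^2\,\overline{M^2}\Big[\sum_{j\ne i}\frac1{\epsilon_i-\epsilon_j}-\frac{\epsilon_i}{2\sigma^2}\Big]=H^2\,\overline{M^2}\;\partial_i\ln P ,
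$$

where $\partial_i=\partial/\partial\epsilon_i$. This is the force in Dyson's Coulomb gas [12]. Since $P$ is continuous and piecewise smooth, we may integrate by parts. For a smooth symmetric function $X$ of the levels this gives

$$
\partial_H^2\langle X\rangle\big|_{H=0}=2\overline{M^2}\int\sum_i\partial_iX\,\partial_iP\;d^n\epsilon=-2\overline{M^2}\Big\langle\sum_i\partial_i^2X\Big\rangle . \tag{7}
$$

Take $X$ to be the canonical free energy or the grand potential. In either ensemble $\partial_iX=n_i$ and $\partial_i^2X=-n_i(1-n_i)/T$. In the grand canonical ensemble, $\langle\sum_in_i(1-n_i)\rangle/T$ is the thermally smoothed mean density of states, which we denote by $1/\Delta$. Subtracting the two susceptibilities, we obtain

$$
\langle\chi\rangle=\frac{2\overline{M^2}}{\Delta}\Big[1-\frac{\Delta}{T}\Big\langle\sum_in_i(1-n_i)\Big\rangle\Big]. \tag{8}
$$

This holds for every $n$, every particle number $N$ and every $T>0$.

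We next evaluate the prefactor for the square. Write the vector potential as $H\mathbf a$. The near-diagonal matrix elements are fixed by the classical correlation function [13]:

$$
\overline{M^2}=\frac{\Delta}{\pi\hbar}\frac{e^2}{c^2}\,\mathcal D,\qquad 
\mathcal D=\int_0^\infty\big\langle(\mathbf a\cdot\mathbf v)(t)\,(\mathbf a\cdot\mathbf v)(0)\big\rangle\,dt . \tag{9}
$$

Choose $\mathbf a=(\partial_y\psi,-\partial_x\psi)$, where $-\nabla^2\psi=1$ and $\psi=0$ on the walls. Explicitly,

$$
\psi=\frac{16L^2}{\pi^4}\sum_{r,s\ \rm odd}\frac{\sin(\pi rx/L)\sin(\pi sy/L)}{rs\,(r^2+s^2)},
$$

with $r,s>0$. The resulting $\mathbf a\cdot\mathbf v$ is invariant under specular reflection in the walls, so we may unfold the motion onto a torus of side $2L$, as GBM did. Each pair $(r,s)$ then gives four transverse plane waves, with

$$q=\frac{\pi}{L}\sqrt{r^2+s^2},\qquad |\mathbf a_{\mathbf q}|^2=\frac{16L^2}{\pi^6r^2s^2(r^2+s^2)}.$$

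For isotropic scattering, $\mathcal D$ is the phase space average of $(\mathbf a\cdot\mathbf v)\Phi$, where

$$-\mathbf v\cdot\nabla\Phi+(\Phi-\bar\Phi)/\tau_{el}=\mathbf a\cdot\mathbf v$$

and $\bar\Phi$ is the angular mean of $\Phi$. Let $\varphi$ be the angle between $\mathbf v$ and $\mathbf q$. For one wave the solution is proportional to $\sin\varphi/(1-iql_{el}\cos\varphi)$, which has $\bar\Phi=0$. As in the theory of the anomalous skin effect, the angular integral gives

$$
\mathcal D=v_Fl_{el}\sum_{\mathbf q}\frac{|\mathbf a_{\mathbf q}|^2}{1+\sqrt{1+q^2l_{el}^2}} . \tag{10}
$$

Equations (8) and (9) now take the form (3), with $\alpha=48\mathcal D/v_FL^3$, that is

$$
\alpha=\frac{3072}{\pi^6}\sum_{r,s\ \rm odd}\frac{l_{el}/L}{r^2s^2(r^2+s^2)\big[1+\sqrt{1+\pi^2(r^2+s^2)\,l_{el}^2/L^2}\,\big]} . \tag{11}
$$

Every term increases with $l_{el}$. The ballistic limit is [14]

$$\alpha\to\frac{3072}{\pi^7}\sum_{r,s\ \rm odd}\frac1{r^2s^2(r^2+s^2)^{3/2}}\simeq0.368 .$$

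It remains to analyze $f$. From now on energies are measured in units of $T$, so that the level density is $\theta$. Define

$$
g(x)=\frac1{4\cosh^2(x/2)},\qquad G=g*g,\qquad\lambda(x)=\ln(1+e^{-|x|}).
$$

The Fourier transform of $g$ is $\hat g(q)=\pi q/\sinh\pi q$. We also have $g''=g(1-6g)$, $\lambda''=g-\delta$ and $\int\lambda=\pi^2/6$. The positive and negative parts $g''_\pm$ of $g''$ each have integral

$$a=2\max|g'|=\frac1{3\sqrt3}.$$

The canonical $n_i$ are not explicit functions of $\epsilon_i$, but their fluctuations simplify when summed over $N$. Let $Z_N^{(i)}$ be the partition function with level $i$ removed, and put $\mu_N^{(i)}=\ln(Z_{N-1}^{(i)}/Z_N^{(i)})$. From $Z_N=Z_N^{(i)}+e^{-\epsilon_i}Z_{N-1}^{(i)}$ we see that $n_i$ is exactly a Fermi function of $\epsilon_i-\mu_N^{(i)}$. Hence

$$
h_i\equiv\sum_Nn_i(1-n_i)=\sum_Ng(\epsilon_i-\mu_N^{(i)}) .
$$

Now place the levels other than $i$ in a grand canonical ensemble at chemical potential $\mu$. Let $e^{-S_i(\mu)}$ be the probability of their most likely particle number. By Newton's inequalities $\mu_N^{(i)}$ increases with $N$. It follows that $\max_N\ln(e^{\mu N}Z_N^{(i)})=\sum_N(\mu-\mu_N^{(i)})_+$, and so

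$$
S_i(\mu)=\sum_{j\ne i}\ln(1+e^{\mu-\epsilon_j})-\sum_N(\mu-\mu_N^{(i)})_+ .
$$

Differentiate twice, multiply by $g(\mu-\epsilon_i)$ and integrate over $\mu$. This gives the first of the two identities

$$
h_i=\sum_{j\ne i}G(\epsilon_j-\epsilon_i)-\int g''(\mu-\epsilon_i)\,S_i(\mu)\,d\mu , \tag{12}
$$

$$
h_i=\sum_{j\ne i}g(\epsilon_j-\epsilon_i)+\int g''(\mu-\epsilon_i)\,\Lambda_i(\mu)\,d\mu . \tag{13}
$$

Here $\Lambda_i=\sum_{j\ne i}\lambda(\mu-\epsilon_j)-S_i$, and the second identity follows from the first because $G=g+g''*\lambda$. The most likely single configuration has probability $\exp[-\sum_{j\neq i}\lambda(\mu-\epsilon_j)]$, and so

$$
0\le\Lambda_i\le\sum_{j\ne i}\lambda(\mu-\epsilon_j). \tag{14}
$$

Equations (12)–(14) hold for any spectrum.

We now let $n\to\infty$ at fixed $\theta$, and average over a range of $N$ in the bulk which is large but contains a vanishing fraction of the levels. There is one value of $N$ per level, so $f=1-\bar h/\theta$, where the bar denotes the mean per level. Remote levels enter $h_i$ only through exponentially small occupation factors. The mean may therefore be taken in the stationary GOE sequence.

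The two-level cluster function of that sequence is $Y(r)=\int b(\kappa)e^{2\pi i\kappa r}d\kappa$, where $b$ is even and [15]

$$
b=1-2\kappa+\kappa\ln(1+2\kappa)\quad(0\le\kappa\le1),\qquad 
b=-1+\kappa\ln\frac{2\kappa+1}{2\kappa-1}\quad(\kappa\ge1).
$$

On $\kappa>0$ this function is convex and decreases from 1 to 0, with initial slope $-2$. Hence $0\le b\le1$ and $1-b\le2|\kappa|$. By Pólya's criterion, $Y\ge0$. For a test function $\phi$ we then have

$$
\overline{\sum_{j\ne i}\phi(\epsilon_j-\epsilon_i)}=\theta\int\phi(x)\,[1-Y(\theta x)]\,dx , \tag{15}
$$

$$
{\rm Var}\sum_i\phi(\epsilon_i)=\theta\int\frac{dq}{2\pi}|\hat\phi|^2\Big[1-b\Big(\frac q{2\pi\theta}\Big)\Big]\le\frac1{\pi^2}\int_0^\infty q\,|\hat\phi|^2\,dq . \tag{16}
$$

Introduce the two pair functions

$$
f_1(\theta)=\int g(x)Y(\theta x)\,dx=\int b(\kappa)\,\hat g(2\pi\theta\kappa)\,d\kappa,\qquad f_2(\theta)=\int G(x)Y(\theta x)\,dx .
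$$

The second expression for $f_1$ shows that it decreases with $\theta$. The bounds on $b$ give

$$
f_1\ge\frac1{4\theta}-\frac{7\zeta(3)}{2\pi^4\theta^2},\qquad 
\frac1{6\theta}-\frac{3\zeta(3)}{2\pi^4\theta^2}\le f_2\le\frac1{6\theta}. \tag{17}
$$

We have used $\int_0^\infty x^2dx/\sinh x=7\zeta(3)/2$ and $\int_0^\infty x^pdx/\sinh^2x=2^{1-p}\,p!\,\zeta(p)$. Averaging Eqs. (13) and (12) yields, respectively,

$$
f=f_1-\frac1\theta\,\overline{\int g''(\mu-\epsilon_i)\Lambda_i(\mu)\,d\mu}\,, \tag{18}
$$

$$
f=f_2+\frac1{\theta^2}\Big\langle\sum_ig''(\mu-\epsilon_i)S_i(\mu)\Big\rangle . \tag{19}
$$

In Eq. (19), stationarity allows $\mu$ to take any fixed value.

Consider first $\theta\to0$. Put $z_j=e^{-|\mu-\epsilon_j|}\le1$ for $j\ne i$, and let $A=\sum_jz_j$ and $B=\sum_{j<k}z_jz_k$. Relative to the most likely configuration, changing the occupations of a set $J$ of levels has weight $\prod_{j\in J}z_j$. By its definition, $e^{\Lambda_i}$ is the largest total weight at a fixed particle number.

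The empty set and the single levels belong to different particle numbers. All larger sets together weigh at most $B\prod_j(1+z_j)\le Be^A$. Moreover $A^2\le A+2B$, which implies $A\le1+2B$. Therefore

$$
e^{\Lambda_i}\le\max(1,A)+Be^A\le e^{2B}(1+eB),\qquad\text{so that}\qquad\Lambda_i\le5B .
$$

The correction in Eq. (18) thus requires two levels besides $\epsilon_i$. Level repulsion bounds the GOE three-level function by $R_3(0,r,r')\le C|rr'(r-r')|$, so the mean of $B$ is $O(\theta^5)$, with a coefficient polynomial in $|\mu-\epsilon_i|$. Since $g''$ decays exponentially, $f=f_1+O(\theta^4)$. Equation (5) follows from the expansion [15]

$$1-Y(r)=\frac{\pi^2|r|}{6}-\frac{\pi^4|r|^3}{60}+O(r^4)$$

and the moments $\int g|x|\,dx=2\ln2$ and $\int g|x|^3dx=9\zeta(3)$.

We turn to Eq. (4). The upper bound is immediate from Eq. (3). For the lower bound, suppose first that $\theta\le1/2$. In Eq. (18) we keep only $g''_+$ and use Eqs. (14) and (15) with $Y\ge0$. Equation (17) and the monotonicity of $f_1$ then give

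$$
f\ge f_1(\theta)-\frac{a\pi^2}{6}\ge f_1(1/2)-\frac{a\pi^2}6>0.327-0.317>0 . \tag{20}
$$

For $\theta\ge1/2$ we need to control $S_i$. Consider a sum of independent occupation variables, with variance $w$ and largest probability $e^{-S}$. We claim that

$$
u(w)\le S\le\tfrac12\ln(1+12w)\le u(w)+\ln\tfrac74,\qquad u(w)=w-\ln I_0(w), \tag{21}
$$

where $I_0$ is the modified Bessel function.

- The characteristic function of the sum has modulus at most $e^{-w(1-\cos\varphi)}$. Fourier inversion gives the first inequality.
- Adding an independent variable uniform on $(-\frac12,\frac12)$ produces a density bounded by $e^{-S}$. Its variance, $w+\frac1{12}$, is then at least $e^{2S}/12$. This is the second inequality.
- For $w\ge0.6$, the third follows from the bound $\sqrt w\,e^{-w}I_0(w)<0.47$ of Ref. [16]. For $w\le0.6$, use $I_0\le e^{w^2/4}$. The function $\frac12\ln(1+12w)-w+w^2/4$ increases on this interval and stays below $0.543<\ln\frac74$.

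Note also that $0<u'\le1$.

Now write $g_i=g(\mu-\epsilon_i)$ and $w(\mu)=\sum_ig_i$. The variance that belongs to $S_i$ is $w-g_i$. Since $g''=g(1-6g)$, the weight $g_i''$ is positive precisely when $g_i<1/6$. We therefore set $w_*=(w-\frac16)_+$. By Eq. (21), $S_i\ge u(w_*)$ when $g_i''>0$, and $S_i\le u(w_*)+\ln\frac74$ when $g_i''<0$. Thus

$$
\sum_ig_i''S_i\ge w''\,u(w_*)-\ln\tfrac74\,\sum_ig''_-(\mu-\epsilon_i).
$$

The last sum has mean $a\theta$. For the first term, stationarity permits an integration by parts in $\mu$, and Eq. (16) then gives

$$
\langle w''u(w_*)\rangle\ge-\langle w'^2\rangle\ge-\frac{15\zeta(5)}{2\pi^6}. \tag{22}
$$

Inserting these estimates and Eq. (17) into Eq. (19), we find

$$
\theta f\ge\frac16-a\ln\frac74-\Big[\frac{3\zeta(3)}{2\pi^4}+\frac{15\zeta(5)}{2\pi^6}\Big]\frac1\theta>0.0589-\frac{0.0267}{\theta}. \tag{23}
$$

The right hand side is positive for all $\theta\ge1/2$. Together with Eq. (20), this proves Eq. (4).

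The high temperature limit follows from the same formulas. The local limit theorem for sums of independent binary variables states that $\sqrt{2\pi w}\,e^{-S}\to1$ uniformly as $w\to\infty$ [17]. Hence $|S_i-u(w)|\le\eta(w)$, for a bounded function $\eta$ that tends to zero. Since $|g''|\le g$, the sum in Eq. (19) differs from $w''u(w)$ by at most $w\eta(w)$. The mean of this error is $o(\theta)$, because $\langle w\rangle=\theta$. The mean of $w''u(w)$ is bounded, as in Eq. (22). Equation (17) then gives $\theta f\to1/6$.

We can now assess Eq. (1). Apply Eq. (7) to $X=\Delta\,\delta N^2/2$, with $\delta N$ the fluctuation of a sum of Fermi functions, and use the equality in Eq. (16). The result is Eq. (3) with $f_2$ in place of $f$. So $f_2$ is what Eq. (1) yields with exact level correlations, and the last term of Eq. (19) is its exact error. The error vanishes at $T=0$ and is subleading for $T\gg\Delta$. At low temperature, however, $\int G|x|\,dx=2$ gives $f_2\simeq1-\pi^2\theta/3$. This overestimates the slope by the factor $1/\ln2$.

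For $T\gg\Delta$ our result becomes

$$\langle\chi\rangle\simeq\frac{\pi\alpha}{3}\,\frac{\hbar v_F}{TL}\,|\chi_L|,$$

and the enhancement by $k_FL$ is lost. In the experiment of Lévy *et al.* [18] the thermal length was about $2L$ [3]. Extrapolated to that temperature, the long trajectory term amounts to a few $|\chi_L|$, against a measured value of order $100|\chi_L|$. This supports the conclusion of Ref. [3] that periodic orbits dominated there. A test of Eq. (5) would need smaller or colder dots. The periodic orbit term [4], which depends on disorder and is not included in Eq. (3), would have to be accounted for separately.

In summary, the undetermined factor $\Delta/\gamma$ of Eq. (2) has been replaced by a universal function of $T/\Delta$, fixed by an exact sum rule for the canonical occupation numbers [19]. The resulting susceptibility is paramagnetic at all temperatures and is largest at $T=0$. Geometry and disorder enter only through $\overline{M^2}$, so the same function governs diffusive and chaotic dots, as well as the zero flux slope of the average persistent current in rings. We have not found a closed form for $f$ at intermediate temperatures, nor extended the sum rule to finite fields.

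---

[1] B. L. Altshuler, Y. Gefen and Y. Imry, Phys. Rev. Lett. **66**, 88 (1991); A. Schmid, *ibid.* **66**, 80 (1991); F. von Oppen and E. K. Riedel, *ibid.* **66**, 84 (1991).

[2] Y. Gefen, D. Braun and G. Montambaux, Phys. Rev. Lett. **73**, 154 (1994); cond-mat/9312079.

[3] E. McCann and K. Richter, cond-mat/9806219; Phys. Rev. B **59**, 13026 (1999).

[4] K. Richter, D. Ullmo and R. A. Jalabert, Phys. Rep. **276**, 1 (1996); cond-mat/9609200. F. von Oppen, Phys. Rev. B **50**, 17151 (1994).

[5] A. Kamenev and Y. Gefen, Phys. Rev. B **56**, 1025 (1997).

[6] A. Altland, S. Iida, A. Müller-Groeling and H. A. Weidenmüller, Europhys. Lett. **20**, 155 (1992); Ann. Phys. (N.Y.) **219**, 148 (1992).

[7] S. Sitotaw and R. A. Serota, cond-mat/9809301.

[8] R. A. Serota, cond-mat/0003244.

[9] M. Goldstein and R. Berkovits, cond-mat/0308222. These authors found a strong temperature dependence below $\Delta$.

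[10] K. B. Efetov, Adv. Phys. **32**, 53 (1983); A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983). For the ballistic regime see A. Altland and Y. Gefen, Phys. Rev. Lett. **71**, 3339 (1993).

[11] Random matrix theory does not give either susceptibility separately, since each involves a cancellation between distant levels and the diamagnetic term which is controlled by gauge invariance [9]. These smooth parts are common to the two ensembles. In particular, the rescaling in Eq. (6) changes the difference by $\overline{M^2}/\sigma^2$ times the difference of the mean energies. This vanishes as $n\to\infty$ at equal mean particle number, because $\sigma^2\propto n\Delta^2$. A gauge transformation changes $M_{ij}$ by a term proportional to $\epsilon_i-\epsilon_j$, and leaves Eq. (9) unaffected.

[12] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962). Sums of $\partial n_i/\partial\epsilon_i$ also occur in the dynamic response of isolated rings; see A. Kamenev, B. Reulet, H. Bouchiat and Y. Gefen, Europhys. Lett. **28**, 391 (1994).

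[13] M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986); M. Wilkinson, J. Phys. A **20**, 2415 (1987).

[14] The term $r=s=1$ reproduces the magnetic dephasing rate $(2eH/\hbar c)^2\mathcal D$ of GBM, and contributes $768\sqrt2/\pi^7$ to $\alpha$. Their coefficient $1536\sqrt2/\pi^8$ uses the number variance of an energy window with two fluctuating edges, whereas Eq. (1) involves only one. After this factor of 2 is removed, our result amounts to the replacement $\Delta/\gamma\to\pi f(T/\Delta)$.

[15] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[16] J.-B. Baillon, R. Cominetti and J. Vaisman, Combin. Probab. Comput. **25**, 352 (2016). The maximum of $\sqrt w\,e^{-w}I_0(w)$ is $0.4688\ldots$

[17] See J. Pitman, J. Combin. Theory A **77**, 279 (1997), and references therein.

[18] L. P. Lévy, D. H. Reich, L. Pfeiffer and K. West, Physica B **189**, 204 (1993).

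[19] For spin-$\frac12$ electrons with the two spin populations separately fixed, the orbital susceptibility doubles at every temperature. If only their sum is fixed, Eq. (7) still applies, with $n_i(1-n_i)$ replaced by the variance of the orbital occupation. Our proof of Eq. (4) does not cover that case.
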